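\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ztau}{\Z[\tau]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert#1\rvert}
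\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\begin{document}

\title[Shortest Addition Chains with a Free Frobenius]{Shortest Addition Chains\\
with a Free Frobenius Endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be an algebraic integer whose conjugates all lie outside the unit
circle. We ask how many additions are needed to produce an element of $\Ztau$
from $1$ when multiplication by $\tau$ is free. This is the usual cost measure
for scalar multiplication on Koblitz curves, for exponentiation in a normal
basis, and for multiplication by a constant. For scalars from a region with
about $e^H$ lattice points, window methods such as the width-$w$ non-adjacent
form need $(1+o(1))H/\log H$ additions, and no precomputed digit set does
better.

We show that the true cost is half of this, and we determine its second order
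term. Every scalar in the region can be computed with
\[
  \frac{H}{2\log H}+\frac{H\log\log H}{4\log^2H}+O\Bigl(\frac{H}{\log^2H}\Bigr)
\]
additions, and almost all scalars need that many. The main term is reached by a
simple deterministic algorithm. The second order term comes from a random
expansion whose digits are built from its own partial sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\tau\in\C$ be an \emph{expanding} algebraic integer, i.e., all its
conjugates have absolute value greater than $1$, and let $q$ be the absolute
value of its norm. Suppose that $\tau$ acts on an Abelian group as an
endomorphism which is much cheaper than the group operation. The cost of a
multiple $zP$ with $z\in\Ztau$ is then measured by the number of additions.
Examples and earlier work are discussed in Section~\ref{sec:background}.

The standard way to compute $zP$ is to expand $z$ to the base $\tau$, to
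precompute the multiples of $P$ by the digits, and to spend one addition on
each non-zero digit. Heuberger and Krenn~\cite{HK} analyse this cost for the
width-$w$ non-adjacent form, or $w$-NAF, to an imaginary quadratic base. They
count the non-zero digits of all scalars in a large disc and find a main term
and a periodic second order term. They also point out that the size of the
digit set has to be balanced against the number of non-zero digits. If the disc
contains about $e^H$ scalars, then the best balance costs
\begin{equation}
  \label{eq:window}
  (1+o(1))\frac{H}{\log H}
\end{equation}
additions, and no other digit set improves on this, see
Proposition~\ref{pro:digit-sets}.

Behind any such analysis stands the question how many additions are really
necessary. We answer it here, up to the second order. Let $L(z)$ be the least
number of additions and subtractions in \emph{any} computation of $z$ from $1$
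in which multiplications by powers of $\tau$ are free, and set
\begin{equation}
  \label{eq:Phi}
  \Phi(H):=\frac{H}{2\log H-\log\log H}
  =\frac{H}{2\log H}+\frac{H\log\log H}{4\log^2H}
  +o\Bigl(\frac{H}{\log^2H}\Bigr).
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that
\[
  L(z)\le\Phi(H)+O(H/\log^2H)
\]
for \emph{every} scalar in the region, and that the reverse inequality holds
for almost all of them. It is valid for every expanding algebraic integer,
rational integers included. In particular, the $w$-NAF method misses the
optimum by a factor which tends to $2$. To our knowledge, only the order of
magnitude $H/\log H$ was known before, even for $\tau=2$. The consequences for
curves and finite fields are drawn in Section~\ref{sec:applications}.
Table~\ref{tab:overview} lists the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
\hline
 & method & scalars & number of additions\\
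\hline
Proposition~\ref{pro:digit-sets} & any fixed digit set & almost all
 & $\ge(1-o(1))H/\log H$\\
Theorem~\ref{thm:factored} & factored digit set & all
 & $\le H/(2\log H-4\log\log H-O(1))$\\
Theorem~\ref{thm:main} & growing dictionaries & all
 & $\le H/(2\log H-\log\log H-O(1))$\\
Theorem~\ref{thm:lower} & any chain & almost all
 & $\ge H/(2\log H-\log\log H+O(1))$\\
\hline
\end{tabular}
\medskip
\caption{Overview of the bounds.}
\label{tab:overview}
\end{table}

Regions and chains are defined in Section~\ref{sec:chains}. The lower bound is
proved in Section~\ref{sec:lower} by counting chains, as Erd\H{o}s~\cite{Erdos}
did for ordinary addition chains. Reduction modulo $\tau^m-1$ lets us admit
shifts of any size.

The factor $2$ is explained in Section~\ref{sec:dictionaries}. We write $z$ as
a sum of products $ab\tau^j$, where $a$ and $b$ come from two small lists,
called dictionaries. The factors $a$ are precomputed, as in the method of
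Brauer~\cite{Brauer}. The factors $b$ are applied at the end, as in the method
of Yao~\cite{Yao}. The costs of the two dictionaries add up, whereas their sizes
multiply.

The second order term is much harder to reach. Both dictionaries must be about
as large as the whole computation, so we cannot afford to pay for them. We
borrow the idea of Ziv and Lempel~\cite{ZL} and let them grow from what has
already been written down: two summands $ab\tau^j$ and $a^*b\tau^{j+\delta}$
yield the new entry $a+\tau^\delta a^*$ at no cost. However, this entry has the
same low digits as $a$, so it is of no use to an algorithm which picks a summand
by looking at a short window. We therefore choose each summand gradually. The
choice between $a$ and $a+\tau^\delta a^*$ is postponed until the expansion
reaches the position where the two differ. Section~\ref{sec:heads} shows that
postponed choices and new summands together can produce nearly every block of
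digits. The expansion is constructed in Section~\ref{sec:expansion}, and its
cost is determined in Section~\ref{sec:counting}.

\section{Background}
\label{sec:background}

Let $E$ be an elliptic curve over a small finite field. Its Frobenius
endomorphism generates a ring isomorphic to $\Ztau$ for an expanding $\tau$. If
the coordinates of a point over an extension field are written in a normal
basis, then the Frobenius acts by a cyclic shift. For the binary curves of
Koblitz~\cite{Koblitz} we have $\tau=\frac12(\pm1+\sqrt{-7})$. The $w$-NAF for
these curves is due to Solinas~\cite{Solinas}. Its density of non-zero digits is
$1/(w+1/(q-1))$, see \cite{HK} for imaginary quadratic bases and
Krenn~\cite{Krenn} for higher degree. Whether it has minimal weight among the
expansions \emph{with the same digits} depends on $\tau$ and $w$, see Heuberger
and Krenn~\cite{HKopt} and Krenn and Ziegler~\cite{KZ}. Double-base expansions
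are another way to get $O(H/\log H)$ additions, see Avanzi, Dimitrov, Doche and
Sica~\cite{ADDS}.

The closest algorithmic work is that of Avanzi and Heuberger~\cite{AH}. For
supersingular Koblitz curves in characteristic three, they use the structure of
the unit group modulo $\tau^w$ to write digits as products, which saves time and
memory. Theorem~\ref{thm:factored} rests on the same idea.

If $\tau=q$ is a prime power, then $L$ measures exponentiation in an extension
of $\F_q$ with free $q$th powers. This model was studied by von zur
Gathen~\cite{vzG}, who obtained the upper bound \eqref{eq:window} and showed it
to be optimal up to a constant factor.

For $\tau=2$, finally, $L(z)$ is the number of adders in a shift-and-add circuit
which multiplies by the constant $z$. A sublinear bound is proved by Dimitrov,
Imbert and Zakaluzny~\cite{DIZ}. For the hardness of related optimisation
problems we refer to Fiege, Cantaloube, Lange and Solnon~\cite{FCLS}. If
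doublings are not free, then the theorems of Brauer~\cite{Brauer} and
Erd\H{o}s~\cite{Erdos} give the typical length $\log_2z+(1+o(1))H/\log H$ with
$H=\log z$. Thus free doublings do not only remove the first term of this
formula. They also halve the second.

\section{Regions and $\tau$-Addition Chains}
\label{sec:chains}

Throughout the paper, $\tau$ is an expanding algebraic integer and $q\ge2$ is
the absolute value of its norm. Logarithms without a base are natural. Implied
constants depend only on $\tau$ unless stated otherwise.

\begin{definition}[Regions and Standard Residues]
For real $m$ we set
\[
  \Omega_m:=\{z\in\Ztau:\abs{\sigma(z)}\le\abs{\sigma(\tau)}^m
  \text{ for all embeddings }\sigma\colon\Q(\tau)\to\C\},
\]
and for integers $m\ge0$ we set
$\cE_m:=\{\sum_{0\le j<m}c_j\tau^j: c_j\in\{0,\dots,q-1\}\}$.
\end{definition}

For imaginary quadratic $\tau$, the set $\Omega_m$ consists of the lattice
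points in the disc of radius $\abs\tau^m$. Since $\Ztau/\tau\Ztau\cong\Z/q\Z$,
the set $\cE_m$ is a complete residue system modulo $\tau^m$ and has $q^m$
elements, cf.\ \cite[Section~4]{HK}. Note also that an element congruent to
$\pm1$ modulo $\tau$ is invertible modulo every power of $\tau$.

\begin{proposition}[Properties of the Regions]
\label{pro:regions}
Let $m,m'\ge0$ be integers.
\begin{enumerate}
\item[(a)] We have $\Omega_m\Omega_{m'}\subseteq\Omega_{m+m'}$ and
$\cE_m\subseteq\Omega_{m+O(1)}$. A signed sum of $k\ge2$ elements of $\Omega_m$
lies in $\Omega_{m+O(\log k)}$. If $z\in\Omega_m$ is divisible by $\tau^j$, then
$z/\tau^j\in\Omega_{m-j}$.
\item[(b)] Every $z\in\Omega_m$ has the form $e+\tau^mr$, where $e\in\cE_m$ and
$r$ lies in a finite set depending only on $\tau$.
\item[(c)] We have $\#\Omega_m\asymp q^m$. There is an integer $c\ge1$,
depending only on $\tau$, such that the elements of $\Omega_m$ are pairwise
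incongruent modulo $\tau^{m+c}-1$.
\item[(d)] If $I$ is an ideal of finite index $r$ in $\Ztau$, then every residue
class modulo $I$ meets $\Omega_{\log_qr+O(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) This follows from the triangle inequality and
$\min_\sigma\abs{\sigma(\tau)}>1$.

(b) Take $e\equiv z\pmod{\tau^m}$. Then $r\in\Omega_{O(1)}$ by (a), and this set
is finite.

(c) The order of $\#\Omega_m$ follows from (a) and (b). The norm of a difference
of two elements of $\Omega_m$ is $O(q^m)$. The norm of a non-zero multiple of
$\tau^{m+c}-1$ is at least $q^{m+c}\prod_\sigma(1-\abs{\sigma(\tau)}^{-1})$ in
absolute value. So it suffices to choose $c$ large.

(d) Let $m=\floor{\log_qr}+1$. Two elements of $\cE_m$ are congruent modulo $I$,
so $I$ contains a non-zero $x\in\Omega_{m+O(1)}$. Given $z\in\Ztau$, write
$z/x=y+\vartheta$, where $y\in\Ztau$ and the coordinates of $\vartheta$ in the
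power basis lie in $[0,1)$. Then $z-xy=x\vartheta\in\Omega_{m+O(1)}$.
\end{proof}

\begin{definition}[$\tau$-Addition Chains]
A \emph{$\tau$-addition chain}, or simply a \emph{chain}, of length $k$ is a
sequence $x_0=1,x_1,\dots,x_k$ in $\Z[\tau,\tau^{-1}]$ in which every $x_i$ with
$i\ge1$ has the form
\[
  x_i=\pm\tau^sx_j\pm\tau^tx_l\qquad\text{with $j,l<i$ and $s,t\in\Z$.}
\]
It \emph{computes} the elements $\pm\tau^sx_i$. We write $L(z)$ for the least
length of a chain computing $z$.

In a \emph{plain} chain, no minus signs and no negative exponents are allowed,
either in the steps or in the computed elements. We write $L^+(z)$ for the least
length of a plain chain such that $z=z^+-z^-$, where each of $z^+$ and $z^-$ is
zero or computed by that chain.
\end{definition}

Clearly $L(z)\le L^+(z)+1$. We prove lower bounds for $L$ and upper bounds for
$L^+$. Hence the results do not depend on whether right shifts, or more than one
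subtraction, are allowed.

Small corrections will be handled by the ordinary window method.

\begin{lemma}
\label{lem:window}
Let $\mu\ge1$. A plain chain of length at most $q^\mu$ computes all non-zero
elements of $\cE_\mu$. Every element of $\Omega_m$ is a signed sum of
$O(1+m/\mu)$ elements $\tau^je$ with $j\ge0$ and $e\in\cE_\mu$.
\end{lemma}

\begin{proof}
Raising one digit by $1$ costs at most one addition, which gives the first
claim. For the second, use Proposition~\ref{pro:regions}(b), cut $e$ into blocks
of $\mu$ digits, and write $r$ as a signed sum of $O(1)$ powers of $\tau$.
\end{proof}

\section{Lower Bounds for the Length of a Chain}
\label{sec:lower}

In this section we count chains. As $\tau$ is invertible modulo $\tau^m-1$,
every element of $\Z[\tau,\tau^{-1}]$ has a residue class in
$\Ztau/(\tau^m-1)$.

\begin{proposition}
\label{pro:count}
Let $m\ge1$ and $k\ge0$. The elements $z$ with $L(z)\le k$ lie in at most
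$(16m(k+1))^{k+1}$ residue classes modulo $\tau^m-1$.
\end{proposition}

\begin{proof}
Let $L(z)=i$ and take a shortest chain. After multiplying its members by signed
powers of $\tau$, each step has the form $x_j+ux_l$ and $z=u'x_i$, where $u$ and
$u'$ are signed powers of $\tau$. Modulo $\tau^m-1$ there are at most
$(2m)^{i+1}$ possibilities for these factors.

Draw an ordered pair of arcs from each step to its two operands. By minimality,
every member can be reached from $x_i$. Run a depth-first search from $x_i$, and
name the members other than $x_0$ in the order of their discovery. If $i\ge1$,
then exactly $i-1$ of the $2i$ arcs discover such a member. The graph is
determined by saying which arcs these are, and by naming the endpoints of the
other $i+1$ arcs. So there are at most $4^i(i+1)^{i+1}$ graphs. Summing over
$i\le k$ gives the bound.
\end{proof}

\begin{theorem}[Lower Bound Theorem]
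\label{thm:lower}
For every $C_0\ge1$ there is a $C$ such that the following holds for large $H$.
Let $1\le m\le C_0H$, and let $Z\subseteq\Z[\tau,\tau^{-1}]$ consist of at least
$e^H/C_0$ elements which are pairwise incongruent modulo $\tau^m-1$. Then
\[
  L(z)\ge\Phi(H)-\frac{CH}{\log^2H}
\]
for all $z\in Z$ apart from a proportion of at most $\exp(-H/\log H)$.
\end{theorem}

\begin{proof}
Set $C_1=\log(16C_0)$ and $k+1=\floor{\Phi(H)-(C_1+2)H/\log^2H}$. Since
$\Phi(H)\le H/\log H$, we obtain
\begin{align*}
  (k+1)\log(16m(k+1))
  &\le\Bigl(\Phi(H)-\frac{(C_1+2)H}{\log^2H}\Bigr)(2\log H-\log\log H+C_1)\\
  &\le H-\frac{2H}{\log H}.
\end{align*}
The claim follows from Proposition~\ref{pro:count} with $C=C_1+3$.
\end{proof}

For comparison, we record the limit of digit expansions.

\begin{proposition}[Limit of Fixed Digit Sets]
\label{pro:digit-sets}
Let $0<\varepsilon<1$ and $H=n\log q$, and let $\cD\subseteq\Ztau$ have at most
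$n$ elements. Then only $o(q^n)$ elements of $\Omega_n$ are sums of at most
$(1-\varepsilon)H/\log H$ elements $\pm\tau^j\eta$ with $\eta\in\cD$. This holds
uniformly in $\cD$.
\end{proposition}

\begin{proof}
Let $k=\floor{(1-\varepsilon)H/\log H}$, and let $m=n+c$ with $c$ from
Proposition~\ref{pro:regions}(c). The number of such sums modulo $\tau^m-1$ is
at most
\[
  \binom{2mn+k}{k}\le\Bigl(\frac{e(2mn+k)}{k}\Bigr)^k
  =\exp\bigl((1-\varepsilon+o(1))H\bigr).\qedhere
\]
\end{proof}

Larger digit sets do not help: if more than $n$ non-zero digits are distinct up
to signed powers of $\tau$, then their precomputation alone needs $n$ additions.

\section{Dictionaries and Factored Digit Sets}
\label{sec:dictionaries}

We now turn to upper bounds. The way around
Proposition~\ref{pro:digit-sets} is to use digits which are never computed.

\begin{definition}[Dictionary]
A \emph{dictionary} is a finite list of elements of $\Ztau$. It begins with some
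entries called \emph{heads}. Every later entry has the form $a+\tau^\delta a^*$,
where $a$ and $a^*$ are earlier entries and $\delta\ge0$. Entries in different
places of the list are regarded as different, even if their values agree.
\end{definition}

In the next proof, one dictionary is run forwards and the other backwards. Such
transpositions are a standard tool for addition chains, cf.\ Yao~\cite{Yao} and
Pippenger~\cite{Pippenger}.

\begin{proposition}[Two-Sided Evaluation]
\label{pro:evaluation}
Let $\cA$ and $\cB$ be dictionaries with $M$ heads each and with $K$ further
entries in total. Suppose that each head is a sum of at most $k_0+1$ powers
$\tau^j$ with $j\ge0$. Then every sum of $T\ge1$ products $ab\tau^j$ with
$a\in\cA$, $b\in\cB$ and $j\ge0$ is computed by a plain chain of length at most
$T+K+2Mk_0$.
\end{proposition}

\begin{proof}
First compute all entries of $\cA$. This takes at most $k_0$ additions per head
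and one per further entry. The sum now consists of $T$ products $bx$, where
$b\in\cB$ and $x$ has been computed. We keep track of the number of additions
made plus the number of products left.

Let $b=b'+\tau^\delta b^*$ be the last entry of $\cB$. If it occurs in $s\ge1$
products, add up their cofactors with $s-1$ additions, and call the result $x$.
Replace the $s$ products by $b'x$ and $b^*(\tau^\delta x)$. Our quantity grows
by $1$. Delete $b$ and repeat until only heads remain.

Next merge the products belonging to the same head, which does not change the
quantity. Write each remaining product as a sum of at most $k_0+1$ shifts of its
cofactor, which raises the quantity by at most $Mk_0$. Finally add everything
up.
\end{proof}

This already gives the main term.

\begin{theorem}[Factored Digit Set Theorem]
\label{thm:factored}
For every $z\in\Omega_n$ we have
\[
  L^+(z)\le\frac{n\log q}{2\log n-4\log\log n}+O\Bigl(\frac{n}{\log^2n}\Bigr).
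\]
Such a chain can be found deterministically in time polynomial in $n$.
\end{theorem}

\begin{proof}
Let $\mu=\floor{\log_q(n/\log^2n)}$ and $w=2\mu$. Suitably ordered, the sets
\[
  \cA=1+\tau\cE_\mu\qquad\text{and}\qquad\cB=1+\tau^{\mu+1}\cE_\mu
\]
are dictionaries with the single head $1$. The class of a product $ab$ modulo
$\tau^{\mu+1}$ determines $a$. As $a$ is invertible modulo $\tau^{w+1}$, the
class of $ab$ modulo $\tau^{w+1}$ then determines $b$. Hence the $q^w$ products
represent all classes modulo $\tau^{w+1}$ which are congruent to $1$ modulo
$\tau$.

Choose $e\in\cE_1$ with $y_0:=z-e\equiv1\pmod\tau$. Given
$y_J\equiv1\pmod\tau$, choose $a_J$ and $b_J$ with
$a_Jb_J\equiv y_J-\tau^w\pmod{\tau^{w+1}}$, and set
$y_{J+1}=(y_J-a_Jb_J)/\tau^w$. Then $y_{J+1}\equiv1\pmod\tau$ again. After
$T=\ceil{n/w}$ steps we have
\[
  z=e+\sum_{J<T}a_Jb_J\tau^{wJ}+\tau^{wT}y_T.
\]
Since $a_Jb_J\in\Omega_{3\mu+O(1)}$, solving for $y_T$ and summing a geometric
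series in each embedding shows that $y_T\in\Omega_{\mu+O(1)}$. So $e$ and $y_T$
are signed sums of $O(\mu)$ powers of $\tau$. By
Proposition~\ref{pro:evaluation}, we get $L^+(z)\le n/w+2q^\mu+O(\mu)$, as
claimed. Each pair $(a_J,b_J)$ can be found among fewer than $n^2$ candidates.
\end{proof}

\section{Choosing the Heads}
\label{sec:heads}

From now on $n$ is sufficiently large, and intervals are intervals of integers.
We set
\begin{equation}
  \label{eq:parameters}
  \kappa=\ceil{\log n},\quad\lambda=\kappa^2,\quad h=5\kappa,\quad
  M=\floor{n/\kappa^4},\quad g=\floor{\kappa/\log q},\quad W=M^2g.
\end{equation}
Note that $W\le n^2$ and $\log W\sim2\kappa$.

In this section we choose heads $d_1,\dots,d_M$ and $d'_1,\dots,d'_M$ in
$1+\tau\cE_\lambda$ for the following task. A block of $\lambda$ digits has to
be produced. Some binary choices are available for free, and the rest has to be
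supplied by as few products $d_\alpha d'_\beta\tau^f$ as possible.

\begin{definition}[Patterns, Slots and Outcomes]
\label{def:pattern}
A \emph{pattern} is a set $D\subseteq[0,\lambda)$ together with elements
$\gamma_x\in\Ztau$ for $x\in D$ such that
$\gamma_x\equiv\tau^x\pmod{\tau^{x+1}}$. For $0\le v\le\lambda$ let
\[
  \Gamma(v):=v\log q-\#(D\cap[h,v))\log2,
\]
and let $t:=\floor{\Gamma(\lambda)/\log W}$. For $0\le i\le t$ let $v_i$ be the
least $v$ with $\Gamma(v)\ge i\log W$. The \emph{slots} of the pattern are the
intervals $[v_{i-1},v_{i-1}+g)$ for $1\le i\le t$.

A \emph{start} in a slot is a triple $(f,\alpha,\beta)$, where $f$ lies in the
slot and $1\le\alpha,\beta\le M$. An \emph{outcome} consists of an element
$y\in\cE_h$, of bits $\varepsilon_x\in\{0,1\}$ for $x\in D$, and of one start in
every slot. Its \emph{value} is
\[
  F:=y+\sum_{x\in D}\varepsilon_x\gamma_x
  +\sum_{\text{starts}}d_\alpha d'_\beta\tau^f.
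\]
\end{definition}

The increments of $\Gamma$ lie between $0$ and $\log q$. Therefore
$v_i-v_{i-1}\ge(\log W-\log q)/\log q\ge g$. So the slots are disjoint, and at
least $\floor{\Gamma(v)/\log W}$ of them are contained in $[0,v)$. Each slot
admits $W$ starts.

We will use McDiarmid's inequality~\cite{McDiarmid}: if a function $Y$ of $k$
independent random variables changes by at most $c$ when one variable is
altered, then $\Prob(Y\ge\E Y+\varepsilon)\le\exp(-2\varepsilon^2/(kc^2))$. The
first half of the next proof follows the leftover hash lemma~\cite{ILL}.

\begin{proposition}[Existence of Good Heads]
\label{pro:heads}
The heads can be chosen such that the following holds for every pattern. If the
outcome is uniformly random, then the distribution of $F$ modulo $\tau^\lambda$
has total variation distance at most $1/\kappa$ from the uniform distribution.
\end{proposition}

\begin{proof}
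Choose the $2M$ heads independently and uniformly from $1+\tau\cE_\lambda$. Fix
a pattern, and let $Y$ be the total variation distance in question. It is a
function of the heads. The $\gamma_x$ are fixed and do not vary with the heads.

Take two independent uniform outcomes with values $F$ and $\tilde F$. Let $v$ be
the least position at which only one of them has a start, or at which they have
different starts. Put $v=\lambda$ if there is no such position. We condition on
all starts and bound the probability that $F\equiv\tilde F\pmod{\tau^\lambda}$.

The starts contribute an element $\tau^vQ$ to $F-\tilde F$. If $v<\lambda$, then
some head occurs in exactly one of the at most two starts at position $v$. The
element $Q$ is an affine function of this head. Its coefficient is congruent to
$\pm1$ modulo $\tau$, because all heads are congruent to $1$. Thus, given the
other heads, $\tau^vQ$ is uniformly distributed on a coset of
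$\tau^{v+1}\Ztau$ modulo $\tau^\lambda$.

If $v<h$, then $y$ is uniform modulo $\tau^{v+1}$ and independent of everything
else. Hence $F-\tilde F$ is uniform modulo $\tau^\lambda$, and the probability is
$q^{-\lambda}$.

Now let $h\le v\le\lambda$. A collision requires that the parts
$y+\sum\varepsilon_x\gamma_x$ of the two values agree modulo $\tau^v$. If the
bits with $x<h$ are given, then the class of this part modulo $\tau^v$
determines $y$, and then one after the other the bits with $h\le x<v$. So the
probability of a collision is at most
\[
  q^{-h}\,2^{-\#(D\cap[h,v))}\cdot q^{v+1-\lambda},
\]
where the last factor comes from the heads and is trivial for $v=\lambda$. A
given $v$ can only occur if the starts agree in all slots contained in $[0,v)$.
This has probability at most
\[
  We^{-\Gamma(v)}=Wq^{-v}\,2^{\#(D\cap[h,v))}.
\]
Summing over $v$ and using $q^h\ge2^{5\kappa}\ge n^{3.4}$ yields
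\[
  q^\lambda\,\Prob\bigl(F\equiv\tilde F\ (\mathrm{mod}\ \tau^\lambda)\bigr)
  \le1+\lambda Wq^{1-h}\le1+\frac1n.
\]

For fixed heads, let $p$ be the distribution of $F$ modulo $\tau^\lambda$. The
Cauchy--Schwarz inequality gives $4Y^2\le q^\lambda\sum_rp(r)^2-1$. Therefore
$\E Y\le1/(2\sqrt n)\le1/(2\kappa)$.

A given head is used in a start by a proportion of at most $\lambda/M$ of the
outcomes. So altering it changes $Y$ by at most $\lambda/M$, and McDiarmid's
inequality gives
\[
  \Prob(Y>1/\kappa)\le\exp\bigl(-M/(4\kappa^6)\bigr).
\]
Only the classes of the $\gamma_x$ modulo $\tau^\lambda$ matter. Hence there are
at most $(1+q^\lambda)^\lambda=\exp(O(\kappa^4))$ patterns to consider, and the
union bound finishes the proof.
\end{proof}

The heads are now fixed. Since the proposition covers all patterns at once, it
may be applied to patterns which are themselves made from the heads.

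\section{An Expansion with Growing Dictionaries}
\label{sec:expansion}

We keep the notation of Section~\ref{sec:heads} and fix an arbitrary
$z\in\Omega_n$. In this section we construct a random representation of $z$.
The randomness belongs to the construction; $z$ is not random. Set
\[
  S=2\floor{3\log_2\kappa},\qquad u_0=1,\qquad u_{i+1}=\ceil{5u_i/4}.
\]
Let $\Lambda$ be the least multiple of $\kappa^3$ for which
$\ell:=20\Lambda(u_S+2\sum_{i<S}u_i)$ is at least $n$, and let
$U_i=\Lambda u_i$.

\begin{definition}[Segments, Layers, Stages and Rounds]
The positions in $[0,\ell)$ are cut into consecutive intervals in three ways,
each coarser than the one before:
\begin{itemize}
\item into \emph{segments} $[\lambda J,\lambda J+\lambda)$, which we refer to by
their number $J$,
\item into \emph{layers} of length $\Lambda$,
\item into $2S+1$ \emph{stages} with the \emph{levels}
$0,1,\dots,S-1,S,S-1,\dots,1,0$, where a stage of level $i$ has length $20U_i$.
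The first $S$ stages are called \emph{ascending}.
\end{itemize}
A \emph{round} consists of all segments $J$ of one layer with the same remainder
$J\bmod\kappa$. Rounds are ordered by their layer, and within a layer by this
remainder.
\end{definition}

We have $(5/4)^i\le u_i\le4(5/4)^i$ and $(5/4)^S\le2^{S/2}\asymp\kappa^3$. So
there are $O(\kappa^4)$ rounds, and
\begin{equation}
  \label{eq:sizes}
  \ell=n+O(\kappa^6),\qquad U_i\asymp n(4/5)^{S-i},\qquad
  9U_{i+1}-11U_i\ge\Lambda.
\end{equation}

We use dictionaries $\cA_0\subseteq\dots\subseteq\cA_S$ and
$\cB_0\subseteq\dots\subseteq\cB_S$, where $\cA_0$ consists of the $d_\alpha$
and $\cB_0$ of the $d'_\beta$. The entries of each dictionary are the leaves of
a forest of $M$ binary trees. At level $0$, each tree is a single root.

\begin{definition}[Splitting a Leaf]
To \emph{split} a leaf $a$ with \emph{offset} $\delta$ and \emph{partner} $a^*$
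means to append $a+\tau^\delta a^*$ to the dictionary. The leaf becomes an inner
node with the label $(\delta,a^*)$. Its child $0$ is a leaf carrying $a$, and
its child $1$ is a leaf carrying $a+\tau^\delta a^*$. A node $\nu$ of depth $k$
has the \emph{weight} $\pi(\nu):=2^{-k}/M$.
\end{definition}

The weights of the leaves of a forest sum to $1$. The dictionaries of level
$i+1$ are made in \emph{step $i$}, which takes place at the end of the ascending
stage of level $i$. It splits some leaves of $\cA_i$ if $i$ is even, and some
leaves of $\cB_i$ if $i$ is odd. Each leaf is split at most once, its partner is
an entry of the same dictionary of level $i$, and
\begin{equation}
  \label{eq:offsets}
  9U_i<\delta<11U_i.
\end{equation}
The precise rule is given in Construction~\ref{con:step}.

\begin{definition}[Summands, Threads and Decisions]
A \emph{summand} is a product $ab\tau^j$ with $a\in\cA_i$ and $b\in\cB_i$, where
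$i$ is the level of the stage containing $j$. It is chosen gradually. Its
\emph{start}, located at $j$, fixes $j$ and one root in each of the two forests
of level $i$. From each of these roots a \emph{thread} descends to a leaf of that
forest. At an inner node with offset $\delta$, the child is selected by a bit.
This bit is called a \emph{decision} and is located at $j+\delta$. Starts and
decisions together are called \emph{choices}.
\end{definition}

Later steps do not affect a summand: its threads stay in the forests of level
$i$. The decisions of one summand belong to different steps. By \eqref{eq:sizes}
and \eqref{eq:offsets}, any two choices of one summand are therefore at least
$\Lambda$ positions apart, and the positions increase along each thread. In
particular, the earlier layers determine which decisions are located in a given
layer.

If we substitute the defining sums of $a$ and $b$ repeatedly and multiply out,
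then a summand becomes a sum of at most $2^S$ \emph{terms}
$d_\alpha d'_\beta\tau^x$. Such a term is located at $x$.

\begin{lemma}
\label{lem:terms}
\leavevmode
\begin{enumerate}
\item[(a)] All terms and all decisions are located in $[0,\ell)$.
\item[(b)] Each start contributes one term at its own position. A decision with
value $1$ also contributes one term at its own position, and the earlier layers
determine what this term would be. All other terms in a layer are determined by
the choices in earlier layers.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Step $k$ raises the largest exponent in one dictionary by less than $11U_k$.
So a summand of level $i$ ends at most $11\sum_{k<i}U_k$ positions after its
start. Every stage of level $i$ is followed by at least $20\sum_{k<i}U_k$
positions.

(b) The expansion of an entry contains its root with the exponent $0$, and all
its other exponents exceed $\Lambda$. The entry reached by a thread is its root
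plus the sum of $\tau^\delta a^*$ over the decisions with value $1$. The product
of the two roots gives the term of the start. A decision with the label
$(\delta,a^*)$ and value $1$ gives a term at $j+\delta$, coming from the root of
$a^*$ and the root of the other thread. Every other term which depends on this
decision involves a further exponent greater than $\Lambda$. So it lies in a
later layer.
\end{proof}

By Proposition~\ref{pro:regions}(b) we can write
\[
  z=\sum_{0\le J<\ell/\lambda}z_J\tau^{\lambda J}+\tau^\ell r,
\]
where $z_J\in\cE_\lambda$ and $r$ lies in a fixed finite set. We carry out the
rounds in their order. In each segment we subtract a random \emph{mask}, which
makes the choices look random whatever $z$ is. Independent masks would be as
expensive as $z$ itself. We use pairwise independent ones, obtained by
tabulation as in Carter and Wegman~\cite{CW}.

\begin{construction}[A Round]
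\label{con:round}
Let $B=\ceil{\sqrt\ell\,}$. Draw new independent uniform elements
$\rho_0,\dots,\rho_{B-1}$ and $\rho'_0,\dots,\rho'_{B-1}$ of $\cE_\lambda$. Then
treat each segment $J$ of the round as follows.
\begin{enumerate}
\item Call a decision in the segment \emph{crowded} if another decision in the
segment has distance at most $1$ from it. Settle the crowded decisions by
independent fair coins.

\item The remaining decisions define a pattern. Its set $D_J$ consists of their
positions minus $\lambda J$. The element $\gamma_x$ is the term which the
decision at $\lambda J+x$ would contribute, divided by $\tau^{\lambda J}$.

\item Let $\tau^{\lambda J}o_J$ be the sum of those terms in the segment which
are determined by earlier layers or by crowded decisions. Set $s_J=z_J-o_J$ if
$\kappa\mid J$, and $s_J=z_J-o_J+c_J$ otherwise. Here $c_J$ is the carry from
segment $J-1$, which belongs to the preceding round. The mask is
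$\psi_J=\rho_{J\bmod B}+\rho'_{\floor{J/B}}$.

\item By Proposition~\ref{pro:heads}, a uniform outcome of the pattern can be
coupled with a uniform class modulo $\tau^\lambda$ in such a way that its value
lies in this class with probability at least $1-1/\kappa$. Using independent
randomness, draw an outcome from this coupling, conditioned on the class being
that of $s_J-\psi_J$.

\item The bits of the outcome settle the remaining decisions. Each of its starts
$(f,\alpha,\beta)$ begins a new summand at $\lambda J+f$ with the roots
$d_\alpha$ and $d'_\beta$.

\item Let $F_J$ be the value of the outcome and $y_J$ its component in $\cE_h$.
Define the \emph{error} $e_J\in\cE_\lambda$ and the \emph{carry}
$c_{J+1}\in\Ztau$ by
\begin{equation}
  \label{eq:segment}
  s_J=\psi_J+F_J+e_J+\tau^\lambda c_{J+1}.
\end{equation}
\end{enumerate}
\end{construction}

We regard the slots of the pattern as placed inside the segment. All slots of a
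layer are known before its first round. Since $D_J$ contains no two neighbouring
positions, we have $\Gamma(\lambda)\ge\frac12(\lambda-1)\log2$. Together with
$\log W\le2\kappa$, this shows that every segment has at least $\kappa/7$ slots.

\begin{construction}[Step $i$]
\label{con:step}
Let $i$ be even. For odd $i$ the two dictionaries exchange their roles. Counting
positions from the beginning of the ascending stage of level $i$, let
$I=[0,U_i)$ and $I'=[10U_i,11U_i)$. In each of these intervals take the first
$m_i:=\floor{U_i/(7\kappa)}$ summands which start there, and call them the
\emph{samples}. By \eqref{eq:sizes} and \eqref{eq:offsets}, all their decisions
lie inside the stage.

Match as many samples from $I$ as possible with distinct samples from $I'$
having the same entry $b\in\cB_i$. For every $a\in\cA_i$ which occurs in a
matched sample from $I$, pick one such sample $ab\tau^j$. Let
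$a^*b\tau^{j+\delta}$ be its mate, and split $a$ with offset $\delta$ and partner
$a^*$.
\end{construction}

The offsets obtained in this way satisfy \eqref{eq:offsets}, so the construction
is complete.

\begin{proposition}[The Representation]
\label{pro:representation}
We have $z=\cM+\cC$, where $\cM$ is the sum of all summands and
\[
  \cC=\sum_{0\le J<\ell/\lambda}(y_J+\psi_J+e_J)\tau^{\lambda J}
  +\sum_{\substack{0<J\le\ell/\lambda\\\kappa\mid J}}c_J\tau^{\lambda J}
  +\tau^\ell r.
\]
All carries lie in $\Omega_{3\lambda}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:terms}(b), the terms in segment $J$ sum to
$\tau^{\lambda J}(o_J+F_J-y_J)$. By Lemma~\ref{lem:terms}(a), these sums add up
to $\cM$. Multiply \eqref{eq:segment} by $\tau^{\lambda J}$ and sum over $J$. The
carries $c_J$ with $\kappa\nmid J$ cancel, and the formula follows.

There are at most $2^S\ell\le n^2$ terms. A term in segment $J$, divided by
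$\tau^{\lambda J}$, lies in $\Omega_{3\lambda+O(1)}$. By induction and
Proposition~\ref{pro:regions}(a), equation~\eqref{eq:segment} gives
$c_{J+1}\in\Omega_{2\lambda+O(\kappa)}\subseteq\Omega_{3\lambda}$.
\end{proof}

\begin{proposition}[Pairwise Independence]
\label{pro:independence}
\leavevmode
\begin{enumerate}
\item[(a)] Conditionally on the earlier rounds, every choice of a round is
uniformly distributed, and any two different choices of the round are
independent. Moreover $\Prob(e_J\ne0)\le1/\kappa$ for all $J$.
\item[(b)] Conditionally on the rounds before its start, each thread ends in a
leaf which is distributed according to $\pi$.
\item[(c)] Number the samples of a step by their position, and condition on the
earlier stages. Then two threads of different samples end in independent leaves.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Condition also on the coins of the round. They do not influence the
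patterns, and now all $s_J$ of the round are fixed. Of two masks, each contains a
table element which the other does not contain. So the classes of
$s_J-\psi_J$ modulo $\tau^\lambda$ are uniform and pairwise independent. Hence
the outcomes are uniform and pairwise independent, too, and the coupling fails
with probability at most $1/\kappa$. Different choices within one uniform outcome
are independent. As all this holds for every result of the coins, the claim
follows.

(b), (c) Fix a thread and a leaf $a$. After each round, let $p$ be the
probability that the thread would end in $a$ if all its remaining choices were
independent and uniform. Thus $p=\pi(a)$ before the start, and in the end $p$ is
the indicator of reaching $a$. A thread makes at most one choice per round, and
the earlier rounds determine whether it does. By (a), $p$ is a martingale, which
gives (b). The numbers of the samples starting in a layer are known before its
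first round. For threads of two different samples, (a) therefore shows that the
product of the two quantities $p$ is a martingale as well. This gives (c).
\end{proof}

\section{Counting the Additions}
\label{sec:counting}

We can now prove the main result. Recall the function $\Phi$ from
\eqref{eq:Phi}.

\begin{theorem}[Shortest Chain Theorem]
\label{thm:main}
Let $\tau$ be an expanding algebraic integer, let $q$ be the absolute value of
its norm, and let $H=n\log q$. There is a constant $C$, depending only on $\tau$,
such that the following holds for all large $n$.
\begin{enumerate}
\item[(a)] Every $z\in\Omega_n$ satisfies
\[
  L(z)\le L^+(z)+1\le\Phi(H)+\frac{CH}{\log^2H}.
\]
\item[(b)] Apart from a proportion of at most $\exp(-H/\log H)$, all
$z\in\Omega_n$ satisfy
\[
  L(z)\ge\Phi(H)-\frac{CH}{\log^2H}.
\]
\end{enumerate}
In particular, both the maximum and the mean of $L$ on $\Omega_n$ are
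\[
  \frac{H}{2\log H}+\frac{H\log\log H}{4\log^2H}+O\Bigl(\frac{H}{\log^2H}\Bigr).
\]
\end{theorem}

\begin{remark}
Let $\tau$ be imaginary quadratic, and let $U\subseteq\C$ be bounded with
non-empty interior. Then $NU\cap\Ztau$ is a subset of positive proportion of
some $\Omega_n$ with $H=2\log N+O(1)$. So in the random model of \cite{HK}, the
mean and the maximum of $L$ are
\[
  \frac{\log N}{\log\log N}
  +\frac{\log N\,\log\log\log N}{2(\log\log N)^2}
  +O_{\tau,U}\Bigl(\frac{\log N}{(\log\log N)^2}\Bigr).
\]
Neither of the first two terms depends on $\tau$ or $U$.
\end{remark}

\begin{remark}
For $\tau=2$, the theorem says that multiplication by an $n$-bit constant takes
$n/(2\log_2n-\log_2\log_2n+O(1))$ adders, both in the worst case and for almost
all constants.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) follows from Theorem~\ref{thm:lower} and
Proposition~\ref{pro:regions}(c). For (a), we take the random representation
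$z=\cM+\cC$ of Proposition~\ref{pro:representation}. Let $T$ be the number of
summands. Lemma~\ref{lem:summand-part} computes $\cM$ with $T+O(n/\kappa^2)$
additions, and Lemma~\ref{lem:correction-part} handles $\cC$ with $O(n/\kappa^2)$
additions on average. Every run of the construction represents the same $z$.
Therefore
\begin{equation}
  \label{eq:L-T}
  L^+(z)\le\E T+O(n/\kappa^2).
\end{equation}

Let $V$ be the number of decisions and $V_{\mathrm c}$ the number of crowded
decisions. By Definition~\ref{def:pattern}, the number $t_J$ of slots in segment
$J$ satisfies
\[
  t_J\log W+\#D_J\log2\le\lambda\log q+h\log2.
\]
Summing over the $\ell/\lambda$ segments gives
\[
  T\log W+(V-V_{\mathrm c})\log2\le n\log q+O(n/\kappa).
\]
We rewrite this as
\[
  T\log(2^SW)\le n\log q+V_{\mathrm c}\log2+(ST-V)\log2+O(n/\kappa).
\]
We call $V_{\mathrm c}$ the \emph{crowded part} and $ST-V$ the \emph{missing
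part}. Both have expectation $O(n/\kappa)$, see Lemmata~\ref{lem:crowded-part}
and~\ref{lem:missing-part}. By \eqref{eq:parameters} and $2^S\asymp\kappa^6$, we
have $2^SW\asymp n^2/\kappa$. Thus
\[
  \E T\le\frac{n\log q+O(n/\kappa)}{2\log n-\log\log n+O(1)}
  =\Phi(H)+O\Bigl(\frac{H}{\log^2H}\Bigr).
\]
With \eqref{eq:L-T} this proves (a). It remains to supply the lemmata.
\end{proof}

\begin{lemma}[The Summand Part]
\label{lem:summand-part}
A plain chain of length $T+O(n/\kappa^2)$ computes $\cM$.
\end{lemma}

\begin{proof}
Let $K$ be the number of entries of $\cA_S$ and $\cB_S$ which are not heads. Each
of them was made from a pair of summands, and these $K$ pairs are disjoint. Each
pair merges into a single product. For an even step, this reads
\[
  ab\tau^j+a^*b\tau^{j+\delta}=(a+\tau^\delta a^*)\,b\,\tau^j,
\]
and odd steps are symmetric. So $\cM$ is a sum of $T-K$ products from $\cA_S$ and
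$\cB_S$. Proposition~\ref{pro:evaluation} with $k_0=(q-1)\lambda$ gives the
length $(T-K)+K+O(M\lambda)=T+O(n/\kappa^2)$.
\end{proof}

\begin{lemma}[The Correction Part]
\label{lem:correction-part}
We have $\E L^+(\cC)=O(n/\kappa^2)$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:window} with $\mu=\floor{\frac12\log_qn}$, and add up the
positive and the negative contributions separately. The precomputation costs at
most $\sqrt n$. After it, an element of $\cE_h$ costs $O(1)$, and an element of
$\Omega_{3\lambda}$ costs $O(\kappa)$.

The mask tables of all rounds cost $O(\kappa^5\sqrt n)$. In each of the
$O(n/\kappa^2)$ segments, $y_J$ and $\psi_J$ then cost $O(1)$. The error $e_J$
costs $O(1)$ on average by Proposition~\ref{pro:independence}(a). Finally, only
$O(n/\kappa^3)$ carries occur in $\cC$, and $r$ costs $O(1)$.
\end{proof}

\begin{lemma}[The Crowded Part]
\label{lem:crowded-part}
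We have $\E V_{\mathrm c}=O(n/\kappa)$.
\end{lemma}

\begin{proof}
The number $V_{\mathrm c}$ is at most twice the number of pairs of decisions at
distance at most $1$. The decisions of such a pair belong to different summands,
which start at positions $j<j'$. We fix the stage containing $j'$ and condition
on the earlier stages. This fixes all forests involved.

For an inner node $\nu$ of one of the two forests belonging to position $j$, let
$X(j,\nu)$ be the event that a summand starts at $j$ and one of its threads
passes through $\nu$. If $j$ lies in the stage, set $p(j,\nu)=\pi(\nu)/g$. If $j$
lies in an earlier stage, let $p(j,\nu)$ be the probability of $X(j,\nu)$ when
the remaining decisions are taken by fair coins. A summand has at most $S$
decisions, and slots have length $g$. Hence
\[
  \sum_{\nu'}\pi(\nu')\le S\qquad\text{and}\qquad
  \sum_{j,\nu}p(j,\nu)\le\frac{S\ell}{g},
\]
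where $\nu'$ runs through the inner nodes of the two forests of the stage.

The event $X(j,\nu)$ prescribes the position and one root of a start, and the
values of some decisions. All these choices lie in fixed, different rounds. Two
starts at different positions belong to different slots or exclude each other.
Multiplying conditional probabilities round by round, we obtain from
Proposition~\ref{pro:independence}(a) that
\[
  \Prob\bigl(X(j,\nu)\cap X(j',\nu')\bigr)\le p(j,\nu)\,\frac{\pi(\nu')}{g}.
\]
For given $j$, $\nu$ and $\nu'$, at most three values of $j'$ bring the two
decisions within distance $1$. So the stage contributes at most $3S^2\ell/g^2$
pairs on average. There are $2S+1$ stages and $S=O(\log\kappa)$. Therefore
$\E V_{\mathrm c}=O(n\log^3\kappa/\kappa^2)=O(n/\kappa)$.
\end{proof}

For the missing part we need to know that most leaves are split.

\begin{lemma}[Growth of the Dictionaries]
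\label{lem:growth}
In the dictionary treated by step $i$, let $\omega_i$ be the total weight of the
leaves which this step does not split. Then $\sum_{i<S}\E\omega_i=O(1)$.
\end{lemma}

\begin{proof}
By symmetry let $i$ be even, and condition on the earlier stages. For an entry
$x$ of $\cA_i$ or $\cB_i$, let $N(x)$ and $N'(x)$ be the numbers of samples from
$I$ and from $I'$ which use $x$. By Proposition~\ref{pro:independence}(b) and
(c), both have expectation $m_i\pi(x)$ and variance at most $m_i\pi(x)$. The
Cauchy--Schwarz inequality gives
\[
  \E\sum_{a\in\cA_i}\abs{N(a)-m_i\pi(a)}\le\sqrt{m_i\,\#\cA_i},
  \qquad
  \E\sum_{b\in\cB_i}\abs{N(b)-N'(b)}\le2\sqrt{m_i\,\#\cB_i}.
\]
At most $\sum_b\abs{N(b)-N'(b)}$ samples from $I$ are unmatched. If $a$ is not
split, then all $N(a)$ samples from $I$ using it are unmatched. Hence
\[
  m_i\omega_i\le\sum_{a\in\cA_i}\abs{N(a)-m_i\pi(a)}
  +\sum_{b\in\cB_i}\abs{N(b)-N'(b)}.
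\]
Both dictionaries have at most $2^{(i+1)/2}M=O(2^{-(S-i)/2}n/\kappa)$ entries,
while $m_i\asymp(4/5)^{S-i}n/\kappa$ by \eqref{eq:sizes}. We conclude that
\[
  \E\omega_i=O\biggl(\Bigl(\frac{5}{4\sqrt2}\Bigr)^{(S-i)/2}\biggr).
\]
As $5<4\sqrt2$, the sum over $i$ is bounded.
\end{proof}

\begin{lemma}[The Missing Part]
\label{lem:missing-part}
We have $\E(ST-V)=O(n/\kappa)$.
\end{lemma}

\begin{proof}
Let $\Delta_i$ be the mean depth of a leaf of $\cA_i$ plus the mean depth of a
leaf of $\cB_i$, both with respect to $\pi$. Then $\Delta_0=0$ and
$\Delta_{i+1}=\Delta_i+1-\omega_i$, so
\[
  0\le S-\Delta_i\le S-i+\sum_{k<S}\omega_k.
\]
By Proposition~\ref{pro:independence}(b), a summand of level $i$ has $\Delta_i$
decisions on average, conditionally on the rounds before its start. There are at
most two stages of level $i$, and each has at most $20U_i/g$ slots. With
Lemma~\ref{lem:growth} and \eqref{eq:sizes} we obtain
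\[
  \E(ST-V)\le\sum_{i=0}^S\frac{40U_i}{g}\,\E(S-\Delta_i)
  =O\Bigl(\frac n\kappa\sum_{i=0}^S(4/5)^{S-i}(S-i+1)\Bigr)
  =O\Bigl(\frac n\kappa\Bigr).\qedhere
\]
\end{proof}

\begin{remark}
In contrast to Theorem~\ref{thm:factored}, we do not claim that the chains of
Theorem~\ref{thm:main} can be found in polynomial time. We also leave open
whether the term of order $H/\log^2H$ in the mean has a limiting coefficient or
fluctuates.
\end{remark}

\section{Scalar Multiplication and Exponentiation}
\label{sec:applications}

In a finite group, many scalars give the same multiple. We finally show that the
formula survives, with $H$ the logarithm of the number of multiples.

Let $G$ be a $\Ztau$-module, and let $P\in G$ satisfy $\tau^mP=P$ for some
$m\ge1$. The \emph{cost} of $Q\in\Ztau P$ is the least number of additions and
subtractions needed to obtain $Q$ from $P$ when applications of $\tau$ and
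changes of sign are free. It equals the minimum of $L(z)$ over all
$z\in\Z[\tau,\tau^{-1}]$ with $zP=Q$.

\begin{corollary}[Cost of Scalar Multiplication]
\label{cor:groups}
Let $H=\log\#(\Ztau P)$ be large, and suppose that $m\le C_0H$ for a fixed $C_0$.
Then the maximal cost and the mean cost of the elements of $\Ztau P$ are
$\Phi(H)+O_{\tau,C_0}(H/\log^2H)$. The same holds for the cost of each element,
apart from a proportion of at most $\exp(-H/\log H)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{pro:regions}(d) to the annihilator of $P$. It shows that
every $Q$ equals $zP$ for some $z\in\Omega_n$ with $n=H/\log q+O(1)$. So the upper
bound follows from Theorem~\ref{thm:main}(a). For the lower bound, pick an optimal
$z$ for every $Q$. These $e^H$ scalars are pairwise incongruent modulo
$\tau^m-1$, and Theorem~\ref{thm:lower} applies.
\end{proof}

The corollary covers the points over the extension of degree $m$ of a fixed
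elliptic curve over a finite field. It also covers a fixed simple Abelian
variety, whose Frobenius is an expanding algebraic integer by Weil's theorem. For
example, let $P$ generate a subgroup of bounded index of a Koblitz curve over
$\F_{2^m}$. Then $H=m\log2+O(1)$, and an optimal scalar multiplication takes
\[
  \frac{m}{2\log_2m-\log_2\log_2m+O(1)}
\]
point additions, in the worst case and for almost all scalars.

In a finite field, a subtraction in the exponent is a division. It can be
avoided.

\begin{corollary}[Cost of Exponentiation]
Let $q$ be a fixed prime power, and let $q$th powers be free. Then every power map
on $\F_{q^m}^\times$ can be computed with at most
\[
  \frac{m}{2\log_qm-\log_q\log_qm}+O\Bigl(\frac{m}{\log^2m}\Bigr)
\]
multiplications and no division. For almost all exponents modulo $q^m-1$, this
many are necessary, even if divisions may be used in place of multiplications.
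\end{corollary}

\begin{proof}
Take $\tau=q$. The lower bound is Corollary~\ref{cor:groups} for a generator $P$.
For the upper bound, Theorem~\ref{thm:main}(a) writes the exponent as $z^+-z^-$,
with a plain chain of the stated length for $z^+$ and $z^-$. Modulo $q^m-1$ we
have
\[
  -1\equiv(q-2)+(q-1)q(1+q+\dots+q^{m-2}).
\]
The length of a geometric sum can be doubled, or increased by one, with a single
addition, as in Itoh and Tsujii~\cite{IT}. So $O(\log m)$ further additions turn
$z^-$ into an element congruent to $-z^-$.
\end{proof}

\end{document}
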